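# Symplectic invariance of the free energies of topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the free energies $F_g$, $g\ge2$, of topological recursion change under symplectic transformations. For every spectral curve, the failure of $x$–$y$ symmetry is given by a closed formula, to which only points where $x$ and $y$ have opposite orders contribute. Adding these terms to $F_g$ gives an exact invariant of immersed curves under all linear and all polynomial symplectomorphisms. For curves of positive genus that are transverse at infinity, we then prove invariance under every birational symplectomorphism of $\mathbb C^2$ and of $(\mathbb C^*)^2$, up to conifold terms that do not depend on the filling fractions. Along the way we find generators for the group of birational maps preserving $dx\wedge dy$.

## 1. Introduction

The numbers $F_g$ of Eynard and Orantin [EO1, EO2] are called *symplectic invariants* because they were expected to be unchanged by all transformations preserving $dx\wedge dy$. This already fails for the exchange of $x$ and $y$ [BS, BHLMR]. Bouchard and Eynard end their paper [BE] by asking for which curves the symmetry holds, and whether the definition can be modified so that it always does. Borot, Charbonnier and Garcia-Failde call the precise formulation and proof of symplectic invariance "a fundamental and open problem" [BCG, §5.1].

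### Previous results

- For regular algebraic curves, Eynard and Orantin [EO3] obtain $x$–$y$ symmetry after adding integrals of $\omega_{g,1}$, weighted by the residues of $y\,dx$. This does not cover logarithmic $x$ and $y$. It also removes part of the free energy, giving $0$ for the Gaussian matrix model (see [Ho]).
- Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [A1, A2, A3] proved the $x$–$y$ duality formula for the *correlators*, and extended the recursion to arbitrary meromorphic $dx$ and $dy$. We rely on their work.
- Hock [Ho] expressed the change of $F_g$ under the exchange as a sum of residues of a differential built from lower correlators. He evaluated it for several families of rational curves.
- For mirror curves of toric Calabi–Yau 3-orbifolds, independence of a generic framing follows from the remodeling theorem [FLZ].

I know of no earlier result for general polynomial or birational transformations. One cannot simply compose elementary transformations, because the intermediate curves may be degenerate.

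### Results

A *spectral curve* is a compact connected Riemann surface $\Sigma$ with a marking (a symplectic basis of $H_1$) and two nonzero meromorphic 1-forms $dx,dy$. The primitives $x,y$ may be multivalued. In a local coordinate $z$ at a point $p$, write
$$dx=(\alpha z^{r-1}+\cdots)\,dz,\qquad dy=(\beta z^{s-1}+\cdots)\,dz,\qquad \alpha\beta\neq0 .$$
We call $(r,s)$ the *type* of $p$.

- The point is *special* if $r+s>0$ and $(r,s)\ne(1,1)$.
- It is *resonant* if $s=-r\neq0$. We then put $t_p=-\alpha\beta/r$. For meromorphic $x$ and $y$ this is $\operatorname{Res}_p y\,dx$.

The recursion of [A3] requires a partition $P\sqcup P^\vee$ of the special points. A superscript $\vee$ refers to the dual data, in which $(x,P)$ and $(y,P^\vee)$ are exchanged.

A curve is *immersed* if $dx$ and $dy$ have no common zero. For immersed curves the default choice, used in Theorems B and C, is that $P$ consists of the special points with $r>s$. The free energy is defined in (3) below. For an immersed curve it is given by the usual formula of [EO1, BE] whenever $y$ has no logarithmic singularity on $P$.

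Throughout, free energies have $g\geq2$. Put
$$c_g(r,t)=-(2g-3)!\;t^{2-2g}\,[w^{2g-2}]\frac1{4\sinh(w/2)\sinh(rw/2)} .$$
This is odd in $r$, and $c_g(1,t)=\frac{B_{2g}}{2g(2g-2)}t^{2-2g}$. Up to normalization, it is the free energy of the $c=1$ string at radius $r$ [GK].

**Theorem A.** *For every spectral curve and every partition of its special points,*
$$F_g-F_g^\vee=-\sum_{p\ \mathrm{resonant}}c_g(r_p,t_p).$$
*Equivalently, the corrected free energy*
$$\widetilde F_g:=F_g+\sum_{p\ \mathrm{resonant},\ r_p>0}c_g(r_p,t_p)$$
*is symmetric in $x$ and $y$.*

This answers both questions of [BE]. For example, suppose $x$ and $y$ are meromorphic and each is finite at the zeros of the other's differential. The resonant points are then the simple poles of one function at which the other is finite. So $F_g=F_g^\vee$ for all $g$ if and only if the two kinds of such poles give the same multiset of values $t_p^2$.

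**Theorem B.** *For immersed curves, $\widetilde F_g$ is invariant under the action of $SL_2(\mathbb C)$ on $(dx,dy)$. If $x$ and $y$ are meromorphic, it is invariant under every polynomial automorphism of $\mathbb C^2$ with Jacobian $1$.*

Here we set $\widetilde F_g=0$ if $dx$ or $dy$ vanishes identically.

Now let $(M,\Omega)$ be the plane $(\mathbb C^2,dx\wedge dy)$, or the torus $(\mathbb C^*)^2$ with coordinates $X=e^x$, $Y=e^y$ and the same form. A *curve in $M$* is a spectral curve whose function field is generated by the two coordinates.

A *Poisson compactification* of $M$ is obtained from $\mathbb P^1\times\mathbb P^1$ by repeatedly blowing up points where the polar divisor of $\Omega$ has multiplicity at least $2$. A curve in $M$ is *transverse* if it is immersed and, on some Poisson compactification, the polar divisor pulls back to a reduced divisor on $\Sigma$.

In the torus, the last condition says that $(\operatorname{ord}X,\operatorname{ord}Y)$ is primitive at each puncture. In the plane it holds, for instance, if at each puncture one coordinate has a simple pole or both have poles of coprime orders.

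Blow up further until $\Sigma$ is disjoint from the polar divisor. We call the small deformations of $\Sigma$ in the resulting surface its *deformations with fixed asymptotics*. The filling fractions $\oint_{A_i}y\,dx$ are local coordinates on this family.

Finally, put
$$f_g(t)=\frac{B_{2g}}{2g\,(2g-2)!}\operatorname{Li}_{3-2g}(t),\qquad \operatorname{Li}_{3-2g}(1):=\zeta(3-2g).$$

**Theorem C.** *Let $\varphi$ be any birational self-map of $M$ preserving $\Omega$. Let $\Sigma$ be a curve in $M$ of positive genus such that $\Sigma$ and $\varphi(\Sigma)$ are transverse. There are finitely many $n_j\in\frac12\mathbb Z$ and $t_j\in\mathbb C^*$, independent of $g$ and of the marking, such that*
$$F_g(\varphi(\Sigma))-F_g(\Sigma)=\begin{cases}\sum_j n_j\,c_g(1,t_j),&M=\mathbb C^2,\\ \sum_j n_j\,f_g(t_j),&M=(\mathbb C^*)^2 .\end{cases}$$
*This difference is constant under deformations with fixed asymptotics.*

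The hypotheses concern only the first and the last curve. Proposition 5 computes the correction for a single mutation and shows that it cannot be omitted. The plane case needs an analogue of Blanc's theorem [Bl] for the torus.

**Theorem D.** *The group of birational maps of $\mathbb C^2$ preserving $dx\wedge dy$ is generated by the swap $(x,y)\mapsto(y,-x)$ and the fibred maps*
$$(x,y)\mapsto\big(\mu(x),\ y/\mu'(x)+f(x)\big),\qquad \mu\in PGL_2(\mathbb C),\quad f\in\mathbb C(x).$$

We do not treat $F_0$ or $F_1$, and we do not claim Theorem C for rational curves. Theorems A and B and Proposition 5 hold for curves of every genus.

## 2. The recursion

We follow [A3]. Let $\mathcal S(w)=2\sinh(w/2)/w$. Let $\omega_{0,2}=B$ be the normalized bidifferential, and set
$$\omega_n=\sum_{(g,n)\ne(0,1)}\hbar^{2g-2+n}\omega_{g,n}.$$
Write $\int_\pm$ for the formal integral from $x(z)-u\hbar/2$ to $x(z)+u\hbar/2$, which is the operator $u\hbar\,\mathcal S(u\hbar\partial_x)\frac1{dx}$. For $\mathbf z=(z_1,\dots,z_n)$, put
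$$\mathcal T_n(z,u;\mathbf z)=\sum_{k\ge1}\frac1{k!}\int_\pm\!\cdots\!\int_\pm\omega_{k+n}(\cdot,\dots,\cdot,\mathbf z)+\delta_{n,0}\,u\big(\mathcal S(u\hbar\partial_x)-1\big)y .$$
In the term $(n,k)=(0,2)$, replace $B$ by $\widetilde B=B-dx_1dx_2/(x_1-x_2)^2$. Summing over set partitions of $\{1,\dots,n\}$, define
$$\mathcal W_n=\frac{dx}{u\hbar}\,e^{\mathcal T_0}\sum_{\{J_a\}}\prod_a\mathcal T_{|J_a|}(z,u;z_{J_a}),\qquad \mathsf D=\sum_{k\ge0}\Big(-d\frac1{dy}\Big)^k[u^k].$$
The stable correlators are defined by
$$\omega_{g,n+1}(z_0,\mathbf z)=\sum_{p\in P}\operatorname*{Res}_{z=p}\Big(\int^zB(\cdot,z_0)\Big)\,[\hbar^{2g-1+n}]\big(\omega_{n+1}-\mathsf D\mathcal W_n\big)(z,\mathbf z).\tag{1}$$
The right side involves only earlier correlators. We use the following facts from [A3], which builds on [A1, A2].

**(R1)** The $\omega_{g,n}$ are symmetric. The stable ones have poles only on $P$, and $\mathsf D\mathcal W_n$ is holomorphic in $z$ at $P$. Replacing $y$ by $-y$ multiplies $\omega_{g,n}$ by $(-1)^n$.

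**(R2)** At a point of type $(2,1)$ with local involution $\iota$, (1) is the recursion of [EO1]. It depends on $x,y$ only through $\iota$ and $(y-\iota^*y)\,dx$. The linear loop equation holds: $\omega_{g,n}+\iota^*\omega_{g,n}$ is holomorphic there. At a point of type $(r,1)$, (1) gives the correlators of [BE], up to sign conventions.

At a point of type $(1,0)$ with $\operatorname{Res}_p dy=\sigma$, only the $\omega_{g,1}$ have poles. Their principal parts are
$$[\hbar^{2g}]\ \frac{\sigma}{\mathcal S(\hbar\partial_x/\sigma)}\log(x-x(p))\,dx .$$

**(R3)** The recursion uses $dx$ and $dy$ only near $P$, and it makes sense on a union of discs. Away from the diagonals, its integrand has poles only at special points. So the residues may be replaced by integrals around fixed discs that contain $P$ and no point of $P^\vee$. In a family admitting such discs, the correlators depend holomorphically on the parameters.

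**(R4)** For compact $\Sigma$, the two systems of correlators are related by $x$–$y$ duality. We need two instances:
$$\omega_1=-\mathsf D^\vee\mathcal W_0^\vee,\qquad \mathsf D_z\mathcal W_1(z,u;z')=\mathsf D^\vee_{z'}\mathcal W^\vee_1(z',u;z).\tag{2}$$
The second identity equates the two expressions for the mixed two-point differential in [A3, §3.2].

Write $W_k=[u^k]\mathcal W_0$. Then $W_0=\omega_1$, and for $g\ge2$
$$V_g:=[\hbar^{2g-1}]W_1=\frac1{2\,dx}\Big(\omega_{g-1,2}(z,z)+\sum_{h=1}^{g-1}\omega_{h,1}\,\omega_{g-h,1}\Big).$$
Define
$$\Theta=\sum_{k\ge2}(\partial_y^{k-1}x)\,W_k=\sum_{g\geq1}\hbar^{2g-1}\Theta_g,\qquad F_g=\frac1{2-2g}\sum_{p\in P}\operatorname{Res}_p\Theta_g.\tag{3}$$
Each $\Theta_g$ is a single-valued meromorphic 1-form on $\Sigma$. By (R1), it is unchanged under $y\mapsto-y$.

The dual form $\Theta_g^\vee$ is the differential in Hock's formula [Ho]. Unlike [Ho], we let the logarithmic points of $P$ contribute to $F_g$. As I recall, a logarithmic correction of the shape in Lemma 3(a) was proposed by Hock, Marchal and Orantin, and I claim no novelty for the definition.

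## 3. Proof of Theorem A

**Lemma 1.** *At every point of $\Sigma$, $\operatorname{Res}\Theta_g=-\operatorname{Res}\Theta^\vee_g$.*

This is an integrated form of the parametric duality of [A1]. The proof below allows multivalued $x$ and $y$.

*Proof.* Let $C$ be a small circle around the point. Consider bidifferentials $\eta(z',z)$ defined near the diagonal of $C\times C$, with poles only on the diagonal. Put
$$I(\eta)=\oint_{z\in C}\operatorname*{Res}_{z'=z}\eta=-\oint_{z'\in C}\operatorname*{Res}_{z=z'}\eta .$$
The two expressions agree, as one checks on $a(z)(z'-z)^{-k}dz'dz$. Hence $I$ vanishes on forms that are exact in either variable.

Let $\partial_1=\partial/\partial x(z')$ and $\partial_2=\partial/\partial y(z)$. Integrating along short paths gives single-valued functions near the diagonal:
$$\Lambda(z',z)=\int_{z'}^z(x-x(z'))\,dy,\qquad H_0(z',z)=-\int_{a=z'}^{z}\int_{b=a}^{z}\Lambda(a,b)\,dy(b)\,dx(a).$$
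We have $\partial_1\partial_2H_0=\Lambda$. Both functions vanish on the diagonal together with their first derivatives. For $k\ge2$,
$$\partial_2^k\Lambda=(\partial_y^{k-1}x)(z),\qquad\partial_1^k\Lambda=(\partial_x^{k-1}y)(z').$$

Let $H=\mathcal S(\hbar\partial_1\partial_2)^{-1}H_0$. The only pole of $\mathcal T_1(z,u;z')$ on the diagonal comes from $B$. So for holomorphic $\phi$,
$$\operatorname*{Res}_{z'=z}\phi\,\mathcal T_1=u\hbar\,\partial_1\mathcal S(u\hbar\partial_1)\phi\big|_{z'=z}.$$
Now use $\mathcal W_1=\mathcal W_0\mathcal T_1$ and integrate by parts in $z$. This replaces $u$ by $\partial_2$ acting on $H$, and gives
$$I(H\,\mathsf D_z\mathcal W_1)=\oint_C\Big[\partial_1H_0\,dx+\hbar\sum_{k\ge0}W_k\,\partial_2^k\Lambda\Big]_{z'=z}=\hbar\oint_C\Theta .$$
The same computation with the second expression for $I$ gives $I(H\,\mathsf D_{z'}^\vee\mathcal W_1^\vee)=-\hbar\oint_C\Theta^\vee$. The lemma follows from (2). ∎

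**Lemma 2.** *Let $g\ge2$ and let $p$ be non-special. Then $\operatorname{Res}_p\Theta_g=(2-2g)\,c_g(r,t_p)$ if $p$ is resonant. Otherwise $\operatorname{Res}_p\Theta_g=0$.*

*Proof.* At a point of type $(1,1)$ everything is holomorphic. So assume $e:=-(r+s)\ge0$.

*Reduction to leading terms.* Give $z$ and $dz$ weight $1$, and give $u$ weight $-s$. The weight of a series is the least weight of its terms. The operators $u\partial_x$ and $u/dx$ raise weight by at least $e$. A term of $\mathcal T_0$ of degree $k$ in $u$ therefore has weight

- greater than $ke$, if it comes from a stable correlator, since these are holomorphic at $p$;
- at least $ke$, if it comes from $\widetilde B$;
- at least $(k-1)e$, if it comes from $y$, and in that case $k\ge3$.

For the second item, note that $B-dz_1dz_2/(z_1-z_2)^2$ is holomorphic. The Taylor coefficients in $x$ of the rest of $\widetilde B$ are weighted homogeneous polynomials in the ratios $\partial_x^jz/\partial_xz$.

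The prefactor $dx/u$ has weight $-e$. Replacing $u^k$ by $\partial_y^{k-1}x$ lowers weight by at most $e$. So a product of terms of $\mathcal T_0$ can contribute to $\operatorname{Res}\Theta$ only if it has degree at least $3$ in $u$ and weight at most $2e$.

If $e>0$, the only candidate is the single term $u^3\hbar^2\partial_x^2y/24$, which contributes only to $\Theta_1$. If $e=0$, only terms of weight zero contribute. We may then drop the stable correlators and replace $dx$, $dy$ and $B$ by their leading terms.

If $r=s=0$, then in this model $x$ and $y$ are multiples of $\log z$. So $\Theta$ is a multiple of $W_2$. This vanishes because $\mathcal T_0$ is even in $u$.

*The resonant model.* It remains to treat $x=z^r$, $y=\tau/x$, $B=dz_1dz_2/(z_1-z_2)^2$, where $\tau=t_p/r$. Put
$$x_\pm=x\pm u\hbar/2,\qquad e^w=x_+/x_-,\qquad \xi=u\hbar/x=2\tanh(w/2),\qquad N=-\tau/\hbar .$$
Since $\widetilde B=d_1d_2\log\frac{z_1-z_2}{x_1-x_2}$, we have
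$$\exp\Big(\tfrac12\int_\pm\int_\pm\widetilde B\Big)=\frac{u\hbar\sqrt{z'(x_+)z'(x_-)}}{z(x_+)-z(x_-)} .$$
The $y$-term of $\mathcal T_0$ equals $N(\xi-w)$. Hence
$$\mathcal W_0=\frac{dx}x\,A\,e^{N(\xi-w)},\qquad A=\frac{\cosh(w/2)}{2r\sinh(w/2r)} .$$
Using $\partial_y^{k-1}x=-\tau\,(k-1)!\,(-x/\tau)^k$, we get
$$\Theta=-\tau\frac{dx}x\sum_{k\ge2}(k-1)!\,N^{-k}\,[\xi^k]\,A\,e^{N(\xi-w)} .$$
By the binomial series, the coefficient of $N^{1-2g}$ in the sum is
$$\sum_{j\ge0}\frac{(j+2g-2)!}{j!}\operatorname*{Res}_{\xi=0}\frac{(\xi-w)^jA\,d\xi}{\xi^{j+2g}}=(2g-2)!\operatorname*{Res}_{\xi=0}\ w^{1-2g}A\,\frac{d\xi}{\xi}.$$
Also
$$A\,\frac{d\xi}\xi=\frac{dw}{4r\sinh(w/2)\sinh(w/2r)},\qquad \operatorname{Res}_p\frac{dx}x=r .$$
Therefore
$$\operatorname{Res}_p\Theta_g=(2g-2)!\,\tau^{2-2g}\,[w^{2g-2}]\frac1{4\sinh(w/2)\sinh(w/2r)} .$$
Rescaling $w$ by $r$ gives the claim. ∎

*Proof of Theorem A.* The residues of $\Theta_g$ on $\Sigma$ add up to zero. Those on $P$ give $(2-2g)F_g$. By Lemma 1, those on $P^\vee$ give $-(2-2g)F_g^\vee$. Lemma 2 evaluates the others. The statement about $\widetilde F_g$ follows because $c_g$ is odd in $r$ and even in $t$. ∎

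The next lemma compares (3) with the usual definition.

**Lemma 3.** *Let $g\geq 2$, and let $p\in P$ have $r\ge1$. Put $\xi=x-x(p)$.*

*(a) With $\Psi=\int_p\xi\,dy$, we have $\operatorname{Res}_p\Theta_g=-\operatorname{Res}_p(\Psi\,\omega_{g,1}+\xi V_g)$.*

*(b) Suppose $y$ is meromorphic at $p$, normalized by $y(p)=0$ if it is finite there. With $\Phi=\int_p y\,dx$, we have $\operatorname{Res}_p\Theta_g=\operatorname{Res}_p\Phi\,\omega_{g,1}$.*

*Proof.* The functions $\Psi$ and $\Phi$ are holomorphic because $r+s>0$. By (R1), $\operatorname{Res}_p\Psi\,\mathsf D\mathcal W_0=0$. Integration by parts gives (a).

In the same way, the first identity in (2) gives
$$\operatorname{Res}_p\Phi\,\omega_{g,1}=-\operatorname{Res}_p\big(\Phi\,\omega^\vee_{g,1}+yV_g^\vee+\Theta_g^\vee\big).$$
The dual stable correlators are holomorphic at $p$, and so is $y/dy$. Only the last term contributes, and Lemma 1 gives (b). ∎

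**Examples.** For $x=z+1/z$, $y=z$, Theorem A gives the Harer–Zagier value $F_g=c_g(1,1)$. For the counterexample $x=z+1/z$, $y=(z-b)^2$ mentioned in [BE], it gives $F_g-F_g^\vee=c_g(1,2b)$.

For $x=z^2-2z$, $y=z^{-2}$, it gives $F_2=c_2(2,2)=-53/15360$. As a check, the Witten–Kontsevich numbers give the same value directly:
$$F_2=\frac1{16}\Big(\frac{T_4}{1152}+\frac{29\,T_2T_3}{5760}+\frac{7\,T_2^3}{1440}\Big),\qquad(T_2,T_3,T_4)=(-6,-45,-420).$$

## 4. Proof of Theorem B

On an immersed curve, every point of $P$ has $r\ge1$ and $s\le1$. Following the idea of [BE], we treat such a point as a limit of simple ones.

**Lemma 4.** *Let the curve be immersed.*

*(a) Near each $p\in P$, replace $(x,y)$ by $(\mu(x),\,y/\mu'(x)+f(x))$. Here $f$ is holomorphic at $x(p)$, $\mu$ is a local biholomorphism, and $\mu$ is the identity unless $s=1$. The stable correlators, computed with the same $P$, do not change.*

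*(b) Let $p\in P$ and let $k$ be holomorphic at $x(p)$. Then $\operatorname{Res}_pk(x)\,\omega_{g,1}$ vanishes if $s\ne0$. It is a multiple of $k^{(2g-1)}(x(p))$ if $s=0$.*

*Proof.* Take small discs around the points of $P$ on which $dy$ has no zeros. On each disc, replace $x$ by $x_\epsilon=x+\epsilon z$. For small $\epsilon\ne0$, the special points in the disc are simple zeros of $dx_\epsilon$, of type $(2,1)$, together with $p$ itself, of type $(1,0)$, when $s=0$. The same holds for $(\mu(x_\epsilon),\,y/\mu'(x_\epsilon)+f(x_\epsilon))$.

Put all these points in $P$. For $\epsilon\neq0$, both statements follow from (R2), with the residue in (b) replaced by the integral of $k(x_\epsilon)\,\omega_{g,1}$ around the disc. By (R3) we may let $\epsilon\to0$. ∎

In particular, the normalization of $y$ in Lemma 3(b) does not matter for immersed curves. So (3) agrees with the usual free energy, as claimed in the introduction.

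*Proof of Theorem B.* The group $SL_2(\mathbb C)$ is generated by the swap and the shears $y\mapsto y+f(x)$ with $f$ linear. By Jung's theorem [Ju], the polynomial group is generated by the swap and the shears with $f$ polynomial. All these maps take immersed curves to immersed curves. Theorem A deals with the swap.

The points contributing to $\widetilde F_g$ are those with $r>s$ and $r+s\ge0$. They have $r\ge1$, so $f(x)$ is holomorphic at them. A shear preserves this set of points, their types and the numbers $t_p$. The set is empty if $dy\equiv0$ before or after the shear, in agreement with our convention.

By Lemma 4(a), a shear preserves the correlators. By Lemma 3(a), it changes $\operatorname{Res}_p\Theta_g$ at $p\in P$ by $-\operatorname{Res}_pk(x)\,\omega_{g,1}$, where $k'=\xi f'$. This vanishes by Lemma 4(b). Indeed, $s=0$ occurs only in the linear case, and there $k$ is quadratic while $2g-1\ge3$. ∎

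## 5. Mutations

**Proposition 5.** *Let $(\Sigma,X,Y)$ be an immersed curve in the torus. Let $Y'=R(X)Y$ be nonconstant, with $R$ rational. Let $L$ be the set of zeros and poles of $Y$ or $Y'$ at which $X\in\mathbb C^*$. Suppose that at each $p\in L$ we have $dX\ne0$, and that $\sigma_p=\operatorname{ord}_pY$ and $\sigma'_p=\operatorname{ord}_pY'$ lie in $\{0,\pm1\}$. Then*
$$F_g(X,Y')-F_g(X,Y)=-\frac12\sum_{p\in L}\ \sum_{c\in\mathbb C^*}(\sigma_p+\sigma_p')\,(\operatorname{ord}_cR)\ f_g\big(X(p)/c\big).$$

*Proof.* We use only that $dy$ has simple poles with the stated residues, and not that $Y$ is single-valued. Deform the covering $X$ by splitting its ramification points over $\mathbb C^*$ into simple ones. Deform $dy$ along with it, keeping its poles, residues and $A$-periods. By (R3), it suffices to treat the deformed curves. So assume that all zeros of $dx$ are simple.

Write $1/\mathcal S(w)=\sum_hb_hw^{2h}$ and $\rho_c=\operatorname{ord}_cR$.

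*Correlators.* For $h\ge1$, let $\eta_h=b_h\,\partial_x^{2h}\log R\ dx$. This form is exact, and it is holomorphic over $X=0,\infty$. We claim that
$$\omega'_{h,n}=\omega_{h,n}+\delta_{n,1}\,\eta_h .$$
The principal parts on $L$ agree by (R2), since $\sigma/\mathcal S(w/\sigma)=\sigma/\mathcal S(w)$ for $\sigma=\pm1$.

At a zero of $dx$, argue by induction. The new terms in the numerator of the recursion are products of some $\eta_h$ with either $\omega+\iota^*\omega$ or another $\eta_{h'}$. Each factor is holomorphic and $\iota$-invariant, so it vanishes at the point. The denominator has only a double zero, so the principal part does not change. Both sides have zero $A$-periods, which proves the claim.

By Lemmas 3(b) and 4(b), the zeros of $dx$ contribute equally to the two free energies.

*Logarithmic points.* Near $p\in L$, put $y_0=y$ and $y_h=\omega_{h,1}/dx$. Write
$$y_h=\sigma_p\,b_h\,\partial_x^{2h}\log\xi+y_h^{\rm reg},$$
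where $y_h^{\rm reg}$ is holomorphic. For $h\geq1$ we have $\partial_x^{2h}\log\xi=-(2h-1)!\,\xi^{-2h}$. Also $\partial_x\Psi=\sigma_p+\xi\,\partial_xy_0^{\rm reg}$. By Lemma 3(a), the contribution of $p$ to $(2-2g)F_g$ is $\sigma_pA_p$, where
$$A_p=\sum_{h=1}^g\epsilon_h\,b_h\,\partial_x^{2h-2}y^{\rm reg}_{g-h}(p),\qquad \epsilon_h=2h-1\ \ (h<g),\qquad\epsilon_g=2g-2 .$$
Symmetrizing under $h\leftrightarrow g-h$ gives
$$\sum_{h=1}^g\epsilon_hb_hb_{g-h}=(g-1)\,[w^{2g}]\,\mathcal S(w)^{-2}=-(g-1)\frac{B_{2g}}{2g\,(2g-2)!}.\tag{4}$$
Moreover, for $a,c\in\mathbb C^*$,
$$\partial_x^{2g-2}\big(\log(X-a)\big)^{\rm reg}\big|_{X=c}=-\operatorname{Li}_{3-2g}(c/a)=-\operatorname{Li}_{3-2g}(a/c).\tag{5}$$
This includes the case $a=c$, where $\log\xi$ is removed and the value is $B_{2g-2}/(2g-2)=-\zeta(3-2g)$.

Since $y'_h-y_h=b_h\,\partial_x^{2h}\log R$, equations (4) and (5) give
$$A_p'-A_p=(g-1)\sum_c\rho_c\,f_g(X(p)/c).$$

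Now let $N(X)=\prod_{p\in L}(X-X(p))^{\sigma_p}$, and take traces along $X$. Comparing poles and using the linear loop equation, we find
$$X_*dy=d\log N+\text{const}\cdot dx,\qquad X_*\omega_{h,1}=b_h\,\partial_x^{2h}\log N\ dx\quad(h\ge1).$$
If $\rho_c\neq0$, the whole fibre over $c$ lies in $L$. Then (4) and (5) give
$$\sum_{X(q)=c}A_q=(g-1)\sum_{p\in L}\sigma_p\,f_g(X(p)/c).$$
Finally, sum the identity $\sigma_p'A_p'-\sigma_pA_p=\sigma_p'(A'_p-A_p)+\rho_{X(p)}A_p$ over $L$ and divide by $2-2g$. ∎

For example, start from the curve $Y=X$, which has $F_g=0$. Taking $R=1-X$ gives $-\frac12f_g(1)$, and taking $R=(1-X)/(1-QX)$ gives $f_g(Q)-f_g(1)$. These are the known free energies of $\mathbb C^3$ and of the resolved conifold.

## 6. Proof of Theorem D

The proof is a Noether–Fano degree reduction, guided by the Katz–Arinkin algorithm for rigid connections [Ar].

A *chart* is a pair $(x,y)$ generating the function field of the plane with $\Omega=dx\wedge dy$. Two charts with the same subfield $\mathbb C(x)$ differ by a fibred map.

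Given charts $(x,y)$ and $(x',y')$, let $\Gamma$ be a general level curve of $x'$, and let $n=\deg x|_\Gamma$. If $n=0$, the charts differ by a fibred map. If $n>0$, we will change $(x,y)$ by the generators so as to lower $n$.

A *model* is a $\mathbb P^1$-bundle over the $x$-line, birational to the plane, on which $\Omega$ has no zeros. An example is $\mathbb P^1\times\mathbb P^1$. The polar divisor on a model is
$$D=2S+\sum_ca_c\ell_c,$$
where $S$ is a section and the $\ell_c$ are fibres. Adjunction gives $\sum a_c=2-S^2$.

Write $\Gamma\equiv-\frac n2K+b\,\ell$. Let $m_i$ be the multiplicities of the base points of the pencil, including infinitely near ones. Once these are blown up, $\Gamma^2=0$ and $K\cdot\Gamma=-2$. Hence $\sum m_i^2=2n^2+2nb$ and $\sum m_i=4n+2b-2$, so
$$n(b+1)=\sum_im_i\,(m_i-n/2).\tag{6}$$

On the blown-up surface, a general $\Gamma$ meets the divisor of $\Omega$ only along the double pole $y'=\infty$. This has two consequences.

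1. Every proper base point lies on $D$. Otherwise $\Omega$ would vanish on an exceptional curve that meets $\Gamma$.
2. If $a_c$ is odd, $\Gamma$ misses the strict transform of $\ell_c$. So the multiplicities of the base points on $\ell_c$ add up to $n$.

An elementary transformation at a proper base point of multiplicity $m$ on $\ell_c$ therefore gives another model. It replaces $m$ by $n-m$, replaces $b$ by $b+n/2-m$, and replaces $a_c$ by $a_c\pm1$.

Perform such transformations as long as some $m_i>n/2$. The process stops, because $\sum m_i$ decreases. For each $c$ with $a_c$ odd, let $M_c\le n/2$ be the largest multiplicity over $c$. It is attained at a proper base point. By (6) and item 2,
$$b+1\le\sum_{a_c\text{ odd}}(M_c-n/2).$$
Now perform the elementary transformation at one such point for each of these $c$. In the new model all $a_c$ are even and $b\le-1$.

Since $S^2$ is even, the model is a Hirzebruch surface $\mathbb F_k$ with $k$ even. The intersection number of $\Gamma$ with a minimal section is $\frac n2(2-k)+b$, and it must be nonnegative. So $k=0$, and the second projection $w$ of $\mathbb P^1\times\mathbb P^1$ has degree $n+b<n$ on $\Gamma$.

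It remains to reach a chart whose first coordinate is $w$, up to a Möbius map. Since $S^2\ge0$, there are two cases.

- If $S^2=0$, then $D=2S+2\ell_c$. After Möbius changes of both coordinates, $\Omega=dx\wedge dw$. A fibred map followed by the swap makes $w$ the first coordinate.
- If $S^2=2$, then $D=2S$. We may take $S=\{w=x\}$, so that $\Omega=\lambda\,dx\wedge dw/(x-w)^2$. With $\tilde y=\lambda/(x-w)$, the pair $(x,\tilde y)$ is a chart. The chart $(w,\tilde y)=(x-\lambda/\tilde y,\ \tilde y)$ is obtained from it by a fibred map conjugated by the swap.

Induction on $n$ completes the proof. ∎

## 7. Proof of Theorem C

It suffices to prove the theorem for $\widetilde F_g$. In the torus there are no resonant points. In the plane, consider a resonant branch with $r>0$ and $x(p)=c$. It meets the exceptional curve over $(c,\infty)$ with multiplicity $r$, at the point $(x-c)y=t_p/r$, where the polar divisor is smooth and reduced. Transversality forces $r=1$, and $t_p$ is constant under deformations with fixed asymptotics. So $\widetilde F_g-F_g$ is itself a correction of the stated kind.

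### Step 0. A common resolution

Blanc [Bl, Theorem 1] proved that the birational symplectomorphisms of the torus are generated by $SL_2(\mathbb Z)$, the torus itself, and $(X,Y)\mapsto(Y,(Y+1)/X)$. They are therefore generated by the swap $(X,Y)\mapsto(Y,1/X)$ and the *fibred maps* $(X,Y)\mapsto(aX,R(X)Y)$.

Charts of the torus are defined as for the plane. The residues of $\Omega$ along $Y=0,\infty$ are $\pm dX/X$. Hence two charts with the same subfield $\mathbb C(X)$ differ by a fibred map, possibly composed with the square of the swap.

By Blanc's theorem or Theorem D, $\varphi$ is given by a chain of charts $\pi_0,\dots,\pi_N$. Consecutive charts differ by the swap or by a fibred map. Let $\overline M$ and $\overline M'$ be Poisson compactifications showing that $\Sigma$ and $\varphi(\Sigma)$ are transverse.

Blow up the points where $\Sigma$ meets the boundary of $\overline M$. Then resolve the indeterminacy of the maps $\pi_j$ to $\mathbb P^1\times\mathbb P^1$ and of the map to $\overline M'$.

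Every indeterminacy point lies on the polar divisor, as in [Bl, Ra]. Indeed, the inverse map contracts a curve to such a point. If $\Omega$ were regular at the point, it would vanish along that curve.

We obtain a surface $Z$ on which $\Omega$ has no zeros. Let $D$ be its polar divisor. The curve $\Sigma$ is immersed in $U=Z\setminus D$. Each $\pi_j$ is an isomorphism over $M$, so $\Sigma$ is immersed in every chart. Both coordinates are nonconstant on it, because it is not rational.

### Step 1. The generic case

Call $(Z,\Sigma)$ *generic* if the following two conditions hold.

- **(G1)** $U$ contains no smooth complete rational curve.
- **(G2)** For each $j$, the curve $\Sigma$ crosses the reducible fibres of the first coordinate of $\pi_j$ transversally, at smooth points of their supports.

Assume this. Swaps preserve $\widetilde F_g$ by Theorem A, so consider a fibred step. An irreducible fibre meets $\Sigma$ and hence is not contained in $D$. Near such a fibre both charts are isomorphisms and the fibred map is regular.

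*The torus.* A reducible fibre over $X=c\in\mathbb C^*$ has no component in $D$. Each of its components $E$ satisfies $0>E^2=D\cdot E-2$, so $D\cdot E=1$ by (G1). Since $D$ has degree $2$ on fibres, the fibre consists of two reduced $(-1)$-curves.

In either chart, one of these is the line $X=c$. The other comes from a single blow-up at $Y=0$ or $Y=\infty$. By (G2), Proposition 5 applies. Its right side depends only on $Z$, the charts and the numbers $\Sigma\cdot E$.

*The plane.* Fix one of the two charts. Let $p\in\Sigma$ lie on a component $E$ of a reducible fibre $x=c$. If $c=\infty$, then $p$ does not contribute to $\widetilde F_g$. The same holds if $E$ is the strict transform of the line $x=c$, since then $r=1$ and $y$ is finite.

Otherwise $E$ lies over $(c,\infty)$. The first blow-up of that point produces a simple pole of $\Omega$, with coordinate $a=(x-c)y$. If $a=\infty$ on $E$, then $r+s<0$, and again $p$ does not contribute.

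If $a=t$ is finite on $E$, then the point $a=t$ is blown up only once. Otherwise its first exceptional curve would violate (G1). Also $t\ne0$, since otherwise the line $x=c$ would violate (G1). So $p$ has type $(1,-1)$ and $t_p=t$.

Thus $P$ is the set of tangencies of $\Sigma$ with irreducible fibres, and it is the same in both charts. By Lemmas 3(b) and 4, the step preserves $F_g$. In each chart,
$$\widetilde F_g-F_g=\sum_E(\Sigma\cdot E)\,c_g(1,t_E),$$
summed over the components of the last kind.

This proves the formula of Theorem C for generic pairs. Its right side depends only on $Z$, the charts and the class of $\Sigma$. The number of terms and the $|n_j|$ are bounded in terms of $N$, the Picard number of $Z$ and the degrees of the coordinates on $\Sigma$.

### Step 2. Deforming to a generic pair

*The surface.* Reorder the blow-ups $Z\to\overline M$ so that those at points of multiplicity at least $2$ come first. They give a Poisson compactification $Z_0$ with polar divisor $D_0$. The remaining ones are at points $q_1,\dots,q_m$ of the smooth reduced part of $D_0$, with repeated points blown up on the strict transform of $D_0$.

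Move the $q_i$ independently along $D_0$. This gives surfaces $Z_\tau$ over an $m$-dimensional polydisc $T$, with polar divisors $D_\tau\cong D_0$ and exceptional classes $E_1,\dots,E_m$.

Since $\operatorname{Pic}M=0$, the $E_i$ and the components of $D$ generate $\operatorname{Pic}Z$. So a class $\gamma$ orthogonal to all components of $D$ is determined by the numbers $\gamma\cdot E_i$. For such a class, let $T_\gamma\subset T$ be the locus where $\gamma|_{D_\tau}$ is trivial.

The group $\operatorname{Pic}D_0$ has tangent space $H^1(\mathcal O_{D_0})\cong H^2(K_{Z_0})=\mathbb C$. Its dual is spanned by the Poincaré residue $\theta$ of $\Omega$, which is nonzero at each $q_i$. As in Abel's theorem, the differential of $\tau\mapsto\gamma|_{D_\tau}$ is
$$\pm\sum_i(\gamma\cdot E_i)\,\theta(q_i).$$
Hence for $\gamma\neq0$ the locus $T_\gamma$ is empty or a smooth hypersurface. For non-proportional classes, two such loci meet in codimension at least two.

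The class of $\Sigma$ is nonzero, and its square is nonnegative by adjunction. A smooth rational curve disjoint from $D_\tau$ has square $-2$, so its class is not proportional to that of $\Sigma$. There are countably many classes. Therefore (G1) holds for a dense set of $\tau\in T_\Sigma$.

*The curve.* We use the dimension count familiar from K3 surfaces. Let $\mathfrak g\geq1$ be the genus of $\Sigma$. Its normal bundle in $U$ is $K_\Sigma$. Let $\mathcal M$ be the reduced local deformation space of pairs consisting of $\tau\in T$ and a map from a curve to $Z_\tau$.

Relative to $T$, this deformation problem has tangent space $H^0(K_\Sigma)$ and obstruction space $H^1(K_\Sigma)$ (see [Se, §3.4]). So $\dim\mathcal M\ge m+\mathfrak g-1$. On the other hand, $\mathcal M$ maps into $T_\Sigma$, so its Zariski tangent space has dimension at most $(m-1)+\mathfrak g$. Hence $\mathcal M$ is smooth, and $\mathcal M\to T_\Sigma$ is a submersion with vertical tangent space $H^0(K_\Sigma)$. Its central fibre is the family of deformations with fixed asymptotics.

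Since $\mathfrak g\ge1$, the bundle $K_\Sigma$ is globally generated. So over each fibre of $\mathcal M\to T_\Sigma$, the universal curve maps submersively to $Z_\tau$. By Sard's theorem, an open dense set of members is transverse to any given curve and avoids any given finite set.

*The charts.* Contractions of $(-1)$-curves deform with the surface [Ko], and $\mathbb P^1\times\mathbb P^1$ is rigid. So the morphisms $\pi_j$ and $Z\to\overline M'$ deform over $T$.

The components of $D_\tau$ keep their intersection numbers with all the rulings. So the image of $D_\tau$ in $\mathbb P^1\times\mathbb P^1$ is still two double lines, or four lines. After Möbius changes, the deformed $\pi_j$ are again charts. In the torus case no constant factor appears in $\Omega$, because its iterated residues at the nodes remain $\pm1$.

A ruling is determined by its fibre class, so consecutive charts still differ by swaps and fibred maps. The deformation of $\overline M'$ is still a Poisson compactification, because its exceptional curves come from components of $D$.

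It follows that generic pairs are dense in $\mathcal M$, and open in each fibre of $\mathcal M\to T_\Sigma$.

### Step 3. Passing to the limit

Let $\Delta_g$ be the difference between the values of $\widetilde F_g$ in the last and first charts. We claim that $\Delta_g$ is holomorphic on $\mathcal M$.

Work in either end chart. By transversality, a nearby curve has exactly one puncture near each puncture of $\Sigma$. So the poles of $dx$ and $dy$ move without changing order, and neither form acquires zeros near its own poles.

Take small discs around the zeros of $dx$ and the poles of $dy$. On all nearby curves, these discs contain every point with $r>s$ and $r+s\ge0$. They contain no point with $s>r$ and $r+s\ge0$. Indeed, $dy$ has no zeros in the discs, so such a point would have $s=1$ and $r\le0$. But in the discs $dx$ has poles only where $dy$ does.

By Lemma 2, $(2-2g)\widetilde F_g$ is therefore $\frac1{2\pi i}\oint\Theta_g$ taken around these discs. It is holomorphic by (R3), which proves the claim.

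By Step 1, the vertical derivative of $\Delta_g$ vanishes at generic pairs. These are dense, so it vanishes everywhere. This proves the last assertion of Theorem C.

Finally, choose generic pairs converging to $(Z,\Sigma)$. Along a subsequence, the coefficients $n_j$ from Step 1 are constant and each $t_j$ converges in $\mathbb P^1$. These choices do not depend on $g$ or on the marking.

Terms with $t_j\to\infty$ tend to zero, as do terms with $t_j\to0$ in the torus. The only terms that can diverge are those with $t_j=w_j$ in the plane, or $t_j=e^{w_j}$ in the torus, where $0\ne w_j\to0$. In the torus, $f_g(e^w)-c_g(1,w)$ tends to $f_g(1)$ as $w\to0$. So in both cases it suffices to show that the sums
$$p_k=\sum_jn_j\,w_j^{-2k}\qquad(k\ge1),$$
taken over these terms, tend to zero.

Each $p_k$ is bounded, because $\Delta_{k+1}$ converges. Write $\prod_j(1-w_j^2v)=1+\sum_{i\ge1}e_iv^i$. This polynomial vanishes at each $v=w_j^{-2}$, so
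$$p_k=-\sum_{i\ge1}e_i\,p_{k+i}.$$
Every $e_i$ tends to zero, and hence so does $p_k$. The limit of $\Delta_g$ therefore has the stated form. ∎
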